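# Elmendorf's theorem in a model category is detected on finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stephan proved that $G$-objects and orbit diagrams in a model category are Quillen equivalent when the fixed point functors satisfy three cellularity conditions. These conditions are sufficient but not necessary. For a large class of model categories, we prove that Elmendorf's theorem for a discrete group follows from the theorem for its finite subquotients, and is equivalent to it in the pointed case. In any cofibrantly generated model category, the strict form of the theorem for a finite group is equivalent to its prime order cases. In a topological model category, the strict form for the circle implies it for all compact Lie groups. Examples show that the reduction to finite groups is optimal.

## 1. Introduction

Let $\mathcal C$ be a cofibrantly generated model category with generating cofibrations $I$. Let $G$ be a group and $\mathcal F$ a *collection*, that is, a conjugation-invariant set of subgroups. Groups are discrete unless we specify the *topological setting*. In that setting $\mathcal C$ is a topological model category as in [S, §3.1], $G$ is a second countable Lie group, the members of $\mathcal F$ are compact, and functors are continuous.

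Let $\mathcal O=\mathcal O_{\mathcal F}$ be the category of orbits $G/H$ with $H\in\mathcal F$. Give $\mathcal C^{\mathcal O^{op}}$ the projective model structure. There is an adjunction
$$L:\mathcal C^{\mathcal O^{op}}\rightleftarrows\mathcal C^G:R,\qquad RX(G/H)=X^H,$$
with unit $\eta$. A map of $G$-objects is a weak equivalence or fibration if its image under $R$ is one. When these classes define a model structure, it is called the *$\mathcal F$-model structure*.

### Known results

For spaces, the comparison is due to Elmendorf, Dwyer–Kan and Piacenza [E, DK, P]. The general result is the following theorem of Stephan, which builds on notes of Guillou.

**Theorem** ([S, Theorems 2.10 and 3.17]). *Let $G$ be discrete, or compact Lie in the topological setting, and let $\mathcal F$ contain the trivial group $e$. Suppose that for all $H,K\in\mathcal F$:*

1. *$(-)^H$ preserves directed colimits of underlying cofibrations;*
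2. *$(-)^H$ preserves pushouts along $G/K\otimes f$ for every cofibration $f$;*
3. *$(G/K)^H\otimes A\to(G/K\otimes A)^H$ is an isomorphism for every $A$.*

*Then the $\mathcal F$-model structure exists and $(L,R)$ is a Quillen equivalence.*

Guillou–May–Rubin [GMR] give enriched versions, again under sufficient conditions. Bonventre–Pereira [BP] weaken the conditions for existence of the model structure when $G$ is finite. Other work treats particular categories or more general actions [B+, Be, Ho, MR, Ro]. I know of no earlier result that reduces the theorem for general groups to smaller groups, or that determines the classes of groups for which it can hold.

### New results

Say that **Elmendorf's theorem holds** for $(G,\mathcal F)$ if $\eta_T$ is a weak equivalence for every cofibrant $T$. It **holds strictly** if these maps are isomorphisms. If $\mathcal F$ is not mentioned, it consists of all closed subgroups. Call $\mathcal C$ **$G$-strict** if the theorem holds strictly for $G$.

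When the theorem holds, $R$ is an equivalence of homotopy theories. Whenever the $\mathcal F$-model structure exists, the theorem holds if and only if $(L,R)$ is a Quillen equivalence (Proposition 2.1). Stephan's proof shows that conditions 1–3 imply the strict form.

Call $\mathcal C$ **finitary** if it has the following two properties, which do not involve groups.

- **(F1)** Every cofibration $A\to B$ between cofibrant objects is an effective monomorphism, that is, the equalizer of $B\rightrightarrows B\sqcup_AB$.
- **(F2)** For some choice of $I$, every map from a domain or codomain of a map in $I$ to an $I$-cell complex factors through a finite subcomplex.

Examples include spaces, simplicial sets, chain complexes, algebras over a dg operad with the transferred model structure, and pointed simplicial algebras (§3.1). Both properties pass to cofibrantly generated left Bousfield localizations. Stephan's hypotheses imply (F1) as soon as $\mathcal F\ne\{e\}$ (Lemma 2.3).

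A **finite section** of $(G,\mathcal F)$ is a pair
$$Q=H/N,\qquad \mathcal F_Q=\{(H\cap K)/N: K\in\mathcal F,\ N\le K\},$$
where $H\in\mathcal F$, and $N$ is normal of finite index in $H$ and is a finite intersection of members of $\mathcal F$.

**Theorem A.** *Let $\mathcal C$ be finitary, $G$ any discrete group and $\mathcal F$ any collection. Consider the following statements.*

- *(a) Elmendorf's theorem holds for every finite section of $(G,\mathcal F)$.*
- *(b) For every finite section $(Q,\mathcal F_Q)$ and every $\mathcal O_{\mathcal F_Q}$-diagram $T$ built from finitely many cells, $T(Q/Q)\to(LT)^Q$ is a weak equivalence.*
- *(c) Elmendorf's theorem holds for $(G,\mathcal F)$.*

*Then (a)⇒(b)⇒(c). If $\mathcal C$ is pointed and $\mathcal F$ is closed under binary intersections, all three are equivalent.*

The next theorem needs no finiteness assumption on $\mathcal C$. Concretely, $C_p$-strictness says that attaching free $C_p$-cells, possibly transfinitely, to a cofibrant object with trivial action creates no new fixed points.

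**Theorem B.** *Elmendorf's theorem holds strictly for $(G,\mathcal F)$ in each of the following cases.*

- *(a) The members of $\mathcal F$ are finite, and $\mathcal C$ is $C_p$-strict for every prime $p$ dividing the order of one of them. If $\mathcal F$ is closed under subgroups, this condition on $\mathcal C$ is also necessary.*
- *(b) The members of $\mathcal F$ are finitely generated, and $\mathcal C$ is $\mathbb Z$-strict.*
- *(c) We are in the topological setting, and $\mathcal C$ is $S^1$-strict.*

Thus Stephan's hypotheses for the circle alone give Elmendorf's theorem for all compact Lie groups. They also give it for all Lie groups with compact isotropy.

**Corollary C.**

- *(a) If Elmendorf's theorem holds in a finitary $\mathcal C$ for all finite groups, it holds for all discrete groups and all collections.*
- *(b) It holds for $(G,\mathcal F)$ in a finitary $\mathcal C$ that is $C_p$-strict for every prime dividing the order of a finite section.*
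- *(c) It holds for $(G,\mathcal F)$ in every finitary model category if and only if $[H:H\cap K]$ is $1$ or infinite for all $H,K\in\mathcal F$.*

For example, part (c) applies to the collection of direct summands of $\mathbb Z^n$.

By Theorem A, each pointed finitary $\mathcal C$ determines a class $\mathcal X$ of finite groups, closed under subquotients, such that the theorem holds for $G$ exactly when all finite subquotients of $G$ lie in $\mathcal X$. Every such class occurs, so no further reduction is possible.

**Theorem D.** *Let $\mathcal X$ be a nonempty class of finite groups closed under isomorphisms, subgroups and quotients. There is a pointed finitary combinatorial model category with these properties:*

- *all $\mathcal F$-model structures exist;*
- *$(L,R)$ is a Quillen equivalence for $G$ if and only if every finite subquotient of $G$ lies in $\mathcal X$;*
- *the strict form, and hence Stephan's hypothesis, fails for every $G\neq e$.*

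*Moreover, none of (F1), (F2) and pointedness can be omitted from Theorem A.*

Section 5 gives an explicit criterion for simplicial varieties of algebras. It also shows that simplicial racks satisfy Stephan's conclusion but not his hypotheses.

These results concern the comparison of homotopy theories. I do not claim that their hypotheses always produce the full $\mathcal F$-model structure. It does exist for all simplicial algebras (§5). In the strict case, its axioms always hold for maps with cofibrant domain.

## 2. Tools

Unless stated otherwise, this section applies in both settings. In the discrete setting, read "space" as "set", "subcomplex" of a space as "subset", and "$\Gamma$-CW complex" as "$\Gamma$-set". Cofibrations of sets are the injections.

The topological setting uses two published theorems.

- A smooth manifold with a smooth action of a compact Lie group $\Gamma$ admits a $\Gamma$-CW structure [I].
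- Finitely many closed analytic subsets of a second countable real analytic manifold are subcomplexes of a common triangulation [Ł].

If a subgroup $H\le G$ has compact closure, that closure is topologically finitely generated. Hence $(G/K)^H$ is a closed analytic subset of $G/K$. In particular, the mapping spaces of $\mathcal O$ are cofibrant, and the projective model structure exists by [S, Proposition 3.3(a)].

Part (b) of the following proposition is the criterion used in [S].

**Proposition 2.1.**

- *(a) If Elmendorf's theorem holds, then $R$ has an inverse up to zigzags of natural weak equivalences. Hence it induces an equivalence of ordinary and of $\infty$-categorical localizations.*
- *(b) If the $\mathcal F$-model structure exists, the theorem holds if and only if $(L,R)$ is a Quillen equivalence.*
- *(c) Define cofibrations in $\mathcal C^G$ by lifting against acyclic fibrations. If the theorem holds strictly, the factorization and lifting axioms hold for maps with cofibrant domain.*

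*Proof.* Let $T^c\to T$ be a functorial acyclic fibration with cofibrant source.

(a) The weak equivalences $T\leftarrow T^c\to RL(T^c)$ show that $T\mapsto L(T^c)$ preserves weak equivalences and is inverse to $R$ on one side. Two-out-of-three, applied to $(RX)^c\to RL((RX)^c)\to RX$, shows that $L((RX)^c)\to X$ is a weak equivalence.

(b) The functor $R$ is right Quillen, and it preserves and reflects all weak equivalences. The adjoint of $f:LT\to X$ is $Rf\circ\eta_T$. Apply two-out-of-three, taking $f$ to be a fibrant replacement for the converse.

(c) By strictness, $L((RX)^c)\to X$ is an acyclic fibration. If $X$ is cofibrant, this map has a section, so $RX$ is cofibrant and $LRX\cong X$. Given $X\to Y$, take either factorization $RX\to T\to RY$. Then $R$ carries $X\to LT\to Y$ to that factorization, and $X\to LT$ has the appropriate lifting property by adjunction. The retract argument gives the remaining lifting axiom. ∎

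### Weights

A *weight* is a covariant functor $W$ from $\mathcal O$ to spaces. Put
$$W\otimes T=\int^{o\in\mathcal O}W(o)\otimes T(o).$$
This preserves colimits in each variable. The group $G$ acts on the weight $E(G/K)=G/K$, and $LT=E\otimes T$. For $H\in\mathcal F$ we have $E^H=\mathcal O(G/H,-)$. Thus $\eta_T(G/H)$ is the natural map
$$T(G/H)=E^H\otimes T\longrightarrow(E\otimes T)^H.\tag{1}$$

Left Kan extension along a functor $\varphi$ between orbit categories preserves cofibrant diagrams, and
$$W\otimes\varphi_!T'\cong(W\varphi)\otimes T'.\tag{2}$$
By (1) and (2), both forms of the theorem pass from a collection to its subcollections.

**Lemma 2.2.** *Let $T$ be cofibrant.*

- *(a) If $W\to W'$ is an objectwise cofibration, then $W\otimes T\to W'\otimes T$ is a cofibration.*
- *(b) Let a group $\Gamma$, compact Lie in the topological setting, act on $W$ so that each $W(o)$ admits a $\Gamma$-CW structure. If $\mathcal C$ is $\Gamma$-strict, then $W^\Gamma\otimes T\to(W\otimes T)^\Gamma$ is an isomorphism.*

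*Proof.* (a) A lifting problem against an acyclic fibration $X\to Y$ is adjoint to a problem of lifting a map from $T$ through
$$X^{W'}\to X^W\times_{Y^W}Y^{W'}.$$
This map is an objectwise acyclic fibration, so the lift exists.

(b) Define a diagram on the orbit category of $\Gamma$ by $T'(\Gamma/\Delta)=W^\Delta\otimes T$. The map in question is $\eta_{T'}(\Gamma/\Gamma)$, so it suffices to show that $T'$ is cofibrant.

For a $\Gamma$-space $M$ and an orbit diagram $X$ for $\Gamma$, put
$$\{M,X\}=\int_{\Gamma/\Delta}X(\Gamma/\Delta)^{M^\Delta}.$$
Maps $T'\to X$ correspond to maps $T\to\{W(-),X\}$. If $M$ is a $\Gamma$-CW complex, its fixed point presheaf is built from products of representables with the maps $S^{n-1}\to D^n$. So for an objectwise acyclic fibration $q$, the map $\{M,q\}$ is the limit of a tower of pullbacks of products of acyclic fibrations. In the discrete setting it is just a product of components of $q$. Thus $\{W(-),q\}$ is an objectwise acyclic fibration, and $T'$ lifts against $q$. ∎

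### Intersections

**Lemma 2.3.** *If the theorem holds strictly for $(G,\mathcal F)$, and $\mathcal F$ contains $e$ and some $H\ne e$, then (F1) holds.*

*Proof.* Let $f:A\to B$ be a cofibration between cofibrant objects. The pushout $T$ of
$$\mathcal O(-,G/H)\otimes A\leftarrow\mathcal O(-,G/e)\otimes A\to\mathcal O(-,G/e)\otimes B$$
is cofibrant. Put $Y=LT=(G/H\otimes A)\sqcup_{G\otimes A}(G\otimes B)$. Strictness gives $Y^H=(G/H)^H\otimes A$.

Let $\chi_g:B\to Y$ be the map indexed by $g\in G$. Then $\chi_ef$ is the composite of a split monomorphism $A\to Y^H$ and the monomorphism $Y^H\to Y$. So $f$ is monic.

Suppose $u:P\to B$ equalizes $B\rightrightarrows B\sqcup_AB$. For $h\in H$ we have $\chi_hf=\chi_ef$, and hence $h\chi_eu=\chi_hu=\chi_eu$. Thus $\chi_eu$ factors through $Y^H$. The fold map $Y\to B$ is a retraction of $\chi_e$, and its restriction to $Y^H$ factors through $f$. So $u$ factors through $f$. ∎

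The next argument is Hirschhorn's method for intersecting subcomplexes [H, §12.2].

**Lemma 2.4.** *Assume (F1). Let $Y_0$ be cofibrant, and let $Y_0\to Y_1$, $Y_0\to Y_2$ and $U=Y_1\sqcup_{Y_0}Y_2\to Y$ be cofibrations. Then $Y_0=Y_1\cap Y_2$ as subobjects of $Y$.*

*Proof.* The composite
$$Y_2\sqcup_{Y_0}Y_2\to U\sqcup_{Y_1}U\to Y\sqcup_{Y_1}Y$$
consists of one pushout of $Y_0\to Y_1$ and two pushouts of $U\to Y$. It is therefore monic. If the composite of $u:P\to Y_2$ with $Y_2\to Y$ factors through $Y_1$, it follows that $u$ equalizes $Y_2\rightrightarrows Y_2\sqcup_{Y_0}Y_2$. By (F1), $u$ factors through $Y_0$. ∎

Assume (F1) and let $T$ be cofibrant. Let $W_1,W_2\subset W$ be subfunctors which, at each object, are subcomplexes of a common CW structure. Lemmas 2.2(a) and 2.4 give
$$(W_1\cap W_2)\otimes T=(W_1\otimes T)\cap(W_2\otimes T)\quad\text{in }W\otimes T.\tag{3}$$

### Passing to subquotients

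**Lemma 2.5.** *Let $G$ be discrete, $H\in\mathcal F$ and $N\trianglelefteq H$. Put $\mathcal F'=\{K/N:K\in\mathcal F,\ N\le K\le H\}$.*

- *(a) If $\mathcal C$ is pointed and the theorem holds for $(G,\mathcal F)$, then it holds for $(H/N,\mathcal F')$.*
- *(b) If (F1) holds and the theorem holds strictly for $(G,\mathcal F)$, then it holds strictly for $(H/N,\mathcal F')$.*

*In the topological setting, $S^1$-strictness implies $C_p$-strictness for every prime $p$.*

*Proof.* Let $\varphi:\mathcal O_{\mathcal F'}\to\mathcal O_{\mathcal F}$ be induction, $H/K\mapsto G/K$. The weight $W=E\varphi$ has the $H$-invariant subfunctor $W_0(H/K)=H/K$. Let $T'$ be a cofibrant $\mathcal O_{\mathcal F'}$-diagram and let $K/N\in\mathcal F'$. By (1) and (2), the units of $\varphi_!T'$ and $T'$ at the corresponding orbits are
$$\theta:W^K\otimes T'\to(W\otimes T')^K,\qquad \theta_0:W_0^K\otimes T'\to(W_0\otimes T')^K.$$

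(a) The complement $W_1$ of $W_0$ is also an $H$-invariant subfunctor. Mapping the summands $W_1\otimes T'$ and $W_1^K\otimes T'$ to zero exhibits $\theta_0$ as a retract of $\theta$.

(b) Since $\theta$ is an isomorphism, (3) gives
$$(W_0\otimes T')^K=(W_0\otimes T')\cap(W\otimes T')^K=(W_0\cap W^K)\otimes T'=W_0^K\otimes T'.$$

For the last assertion, take $G=S^1$, $H=C_p$ and $N=e$. Lemma 2.3 gives (F1). Objectwise, $W$ is a circle, $W_0$ is a finite subset, and $W^K$ is empty or the whole circle. So the proof of (b) applies. ∎

## 3. Proof of Theorem A

The implication (a)⇒(b) is immediate. Under the additional hypotheses, (c)⇒(a) is Lemma 2.5(a), because then $\mathcal F_Q=\mathcal F'$. It remains to prove (b)⇒(c).

### 3.1. Supports

Assume (F1). A cell complex $Y$ comes with a continuous chain $Y_\alpha$, starting at the initial object. The object $Y_{\alpha+1}$ is obtained by attaching a set $\Lambda_\alpha$ of cells $f_c:A_c\to B_c$ from $I$ along maps $a_c:A_c\to Y_\alpha$. Let $\Lambda=\coprod_\alpha\Lambda_\alpha$.

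Call $\Sigma\subset\Lambda$ *closed* if it is the set of cells of a subcomplex $Y(\Sigma)$. This means, recursively, that for $c\in\Sigma\cap\Lambda_\alpha$ the map $a_c$ factors through the object $Y(\Sigma)_\alpha$ built from the earlier cells of $\Sigma$; see [H, §10.6].

An inclusion of subcomplexes is obtained by attaching the missing cells. It is therefore monic, so these factorizations are unique. Unions of closed sets are closed, and $Y(-)$ takes directed unions to colimits.

If $\Sigma$ and $\Sigma'$ are closed, then so is $\Sigma\cap\Sigma'$, and
$$Y(\Sigma\cap\Sigma')=Y(\Sigma)\cap Y(\Sigma').\tag{4}$$
Indeed, suppose inductively that the common cells of stage below $\alpha$ form a subcomplex. Then $Y(\Sigma\cup\Sigma')_\alpha$ is the pushout of $Y(\Sigma)_\alpha$ and $Y(\Sigma')_\alpha$ over that subcomplex. Lemma 2.4 gives (4) inside $Y_\alpha$. Hence the attaching maps of the common cells of stage $\alpha$ factor as required.

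Now assume (F2) as well. By (4), every map $u$ from a domain or codomain of $I$ to $Y$ factors through a smallest subcomplex. Its set of cells, $\operatorname{supp}(u)$, is finite. The smallest closed set containing a cell $c$ is the finite set
$$\bar c=\{c\}\cup\operatorname{supp}(a_c).$$

*The examples of §1.* Given (F1), property (F2) holds if the domains and codomains of $I$ are finitely presentable: by transfinite induction, each $Y_\alpha$ is the directed colimit of its finite subcomplexes. Monomorphisms of simplicial sets are effective. In the algebraic examples, cofibrations become split monomorphisms after forgetting differentials or passing to a simplicial degree. These operations preserve colimits and together detect equalizers, and split monomorphisms are effective. For spaces, cofibrations are closed embeddings, and (F2) is the usual compactness property.

### 3.2. Finite invariant subcomplexes

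Assume (b). By passing to retracts, it suffices to treat a cell diagram $T$, in which $T_{\alpha+1}$ is obtained from $T_\alpha$ by attaching $\mathcal O(-,G/K_\alpha)\otimes f_\alpha$.

Then $Y=LT$ is a cell complex with $\Lambda_\alpha=G/K_\alpha$. The group $G$ permutes the cells, compatibly with attaching and characteristic maps, and each stabilizer $G_c$ lies in $\mathcal F$. In particular,
$$gY(\Sigma)=Y(g\Sigma),\qquad\operatorname{supp}(gu)=g\operatorname{supp}(u).\tag{5}$$

For $K\in\mathcal F$, induction on $\alpha$ identifies $T(G/K)\to Y$ with the inclusion of the subcomplex on the cells $\Lambda^K$. For an arbitrary subgroup $M\le G$, the set $\Lambda^M$ is the union of the $\Lambda^K$ with $M\le K\in\mathcal F$. So $\Lambda^M$ is also closed.

Fix $H\in\mathcal F$. We must prove that $Y(\Lambda^H)\to Y^H$ is a weak equivalence.

**Claim.** *If $\Sigma$ is finite, closed and $H$-invariant, then $Y(\Sigma^H)\to Y(\Sigma)^H$ is a weak equivalence.*

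The kernel $N=H\cap\bigcap_{c\in\Sigma}G_c$ of the action on $\Sigma$ defines a finite section $Q=H/N$. For $M/N\in\mathcal F_Q$, the set $\Sigma^M=\Sigma\cap\Lambda^M$ is closed. Put
$$T'(H/M)=Y(\Sigma^M).$$
A map $H/M\to H/M'$ with $eM\mapsto hM'$ acts by $h:Y(\Sigma^{M'})\to Y(\Sigma^M)$. This makes $T'$ an orbit diagram for $(Q,\mathcal F_Q)$.

Filter it by $T'_\alpha(H/M)=Y(\Sigma^M)_\alpha$. Choose a representative $c$ of each $H$-orbit in $\Sigma\cap\Lambda_\alpha$. Its stabilizer $H_c=H\cap G_c$ satisfies $H_c/N\in\mathcal F_Q$. Since $c$ lies in the closed set $\Sigma^{H_c}$, the map $a_c$ factors through $T'_\alpha(H/H_c)$.

Attach the cells $\mathcal O_{\mathcal F_Q}(-,H/H_c)\otimes f_c$ to $T'_\alpha$ along these maps. At $H/M$, this attaches exactly the $M$-fixed cells $hc$ along $ha_c=a_{hc}$. The result is therefore $T'_{\alpha+1}$. After applying $L$, it attaches all the cells of $\Sigma\cap\Lambda_\alpha$.

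Thus $T'$ is a finite cell diagram and $LT'\cong Y(\Sigma)$ equivariantly. The map in the claim is $T'(Q/Q)\to(LT')^Q$, which is a weak equivalence by (b).

### 3.3. Passage to the colimit

Finite invariant subcomplexes need not exhaust $Y$, and we have not assumed that fixed points preserve any colimits. We use a lifting argument instead.

Let $\mathcal P$ be the directed poset of finite closed $H$-invariant subsets of $\Lambda$. Define $\mathcal P$-diagrams
$$D(\Sigma)=Y(\Sigma^H),\qquad D'(\Sigma)=Y(\Sigma)^H.$$
By the claim, $D\to D'$ is an objectwise weak equivalence.

If $c\in\Lambda^H$, then $\bar c\subset\Lambda^H$, so $\bar c\in\mathcal P$. Also, $c\in\Sigma$ if and only if $\bar c\subset\Sigma$. Hence $D$ is a projective cell complex in $\mathcal C^{\mathcal P}$, with one cell $\mathcal P(\bar c,-)\otimes f_c$ for each $c\in\Lambda^H$. Its colimit is $Y(\Lambda^H)$.

Factor $D\to D'$ as a relative cell complex $D\to D''$ followed by an objectwise acyclic fibration $D''\to D'$. The first map is a projective acyclic cofibration. Since colimit is left Quillen, $Y(\Lambda^H)\to\operatorname{colim}D''$ is an acyclic cofibration. It now suffices to show that $\operatorname{colim}D''\to Y^H$ has the right lifting property with respect to $I$.

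Consider a lifting problem for $A\to B$ in $I$, given by maps $A\to\operatorname{colim}D''$ and $B\to Y^H$.

The object $\operatorname{colim}D''$ is an $I$-cell complex. In it, $D''(\Sigma)$ is the subcomplex on the cells attached at elements of $\mathcal P$ contained in $\Sigma$. By (F2) and directedness, the map from $A$ factors through some $D''(\Sigma)$.

By (5), the support of $B\to Y^H\to Y$ is $H$-invariant, so it belongs to $\mathcal P$. The inclusions $Y(\Sigma)\to Y$ are equivariant monomorphisms. Hence the map from $B$ factors through some $D'(\Sigma)$.

Choose one $\Sigma$ that works for both maps. The resulting square from $A\to B$ to $D''(\Sigma)\to D'(\Sigma)$ commutes, because $D'(\Sigma)\to Y^H$ is monic. It has a lift, and this lift solves the original problem. ∎

## 4. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* If $\mathcal F$ has no nontrivial member, (1) is an isomorphism. Otherwise $\mathcal C$ is $\Gamma$-strict for some $\Gamma\neq e$, and Lemma 2.3 gives (F1).

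Fix a cofibrant $T$ and $H\in\mathcal F$, and put $Y=E\otimes T$. Call a subgroup $M\le H$, not necessarily closed, *good* if $E^M\otimes T\to Y^M$ is an isomorphism. We must show that $H$ is good.

If $M_1$ and $M_2$ are good, so is the subgroup $M$ they generate. Indeed, (3) gives
$$Y^M=Y^{M_1}\cap Y^{M_2}=(E^{M_1}\cap E^{M_2})\otimes T=E^M\otimes T.$$
In the topological setting, (3) applies by [Ł]. So it suffices to generate $H$ by finitely many good subgroups.

(a) We show by induction on order that every finite cyclic $M\le H$ is good. The trivial group is good. Otherwise choose $M'<M$ of prime index. The induction hypothesis and Lemma 2.2(b), applied to the action of $M/M'$ on $E^{M'}$, give
$$Y^M=(Y^{M'})^{M/M'}=(E^{M'}\otimes T)^{M/M'}=E^M\otimes T.$$
A finite group is generated by finitely many cyclic subgroups, so $H$ is good. Necessity follows from Lemmas 2.3 and 2.5(b), applied to subgroups of order $p$ in $\mathcal F$.

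(b) For $h\in H$, let $\mathbb Z$ act on $E$ through $h$. Lemma 2.2(b) shows that $\langle h\rangle$ is good.

(c) Circle subgroups of $H$ are good by [I] and Lemma 2.2(b). By Lemma 2.5, $\mathcal C$ is $C_p$-strict for all $p$. Each $(G/K)^{M'}$ is a disjoint union of smooth manifolds on which $M/M'$ acts smoothly. So [I] and the induction in (a) show that finite cyclic subgroups are good.

The Lie algebra of $H$ is a union of Lie algebras of tori. It is therefore spanned by the Lie algebras of finitely many circles, and these circles generate the identity component $H_0$. For $h\in H$, the closure of $\langle h\rangle$ is the product of a torus and a finite group, so $hH_0$ contains an element of finite order. Thus finitely many circles and finite cyclic groups generate $H$. ∎

*Proof of Corollary C.* Part (a) follows from Theorem A and passage to subcollections. Part (b) follows from Theorems A and B(a).

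Under the index condition in (c), every finite section is trivial, so (b) applies. Conversely, suppose that $1<[H:H\cap K]<\infty$. In chain complexes of abelian groups, take $T=\mathcal O(-,G/K)\otimes\mathbb Z$, as in [S, §2.4]. Its unit at $G/H$ is
$$\mathbb Z[(G/K)^H]\to\mathbb Z[G/K]^H,$$
concentrated in degree zero. The image misses the sum of the $H$-orbit of $eK$. ∎

## 5. Simplicial algebras

Let $\mathbb T$ be a simplicial algebraic theory, possibly with several sorts. Its algebras form a model category $\mathcal C$, with weak equivalences and fibrations detected on underlying simplicial sets [Re, Theorem 7.1].

**All $\mathcal F$-model structures on $\mathcal C^G$ exist.** Indeed, $\mathcal C^G$ is locally presentable. The functors $\mathrm{Ex}^\infty$ and $(-)^{\Delta^1}$ preserve finite products and lift to algebras. They commute with fixed points; for $\mathrm{Ex}^\infty$, this holds because $\mathrm{Ex}$ is a right adjoint and $X\to\mathrm{Ex}\,X$ is injective. They therefore provide a fibrant replacement functor and path objects for fibrant objects. These are the hypotheses of Quillen's path object argument [S, Theorem A.1 and Lemma A.4].

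Limits and colimits in $\mathcal C$ are computed degreewise. In each degree, a generating cofibration freely adjoins generators. So for a cell diagram $T$, the map $\eta_T(G/H)$ in degree $n$ has the form
$$\mathbb T_n(S_n^H)\to\mathbb T_n(S_n)^H.\tag{6}$$
Here $S_n$ is a sorted $G$-set with isotropy in $\mathcal F$, and $\mathbb T_n(-)$ is the free algebra functor. Any such $G$-set occurs, constantly in $n$, for a coproduct of $0$-cells.

Now let $\mathbb T$ be an ordinary one-sorted theory. Call $p$ a *symmetry prime* if $\mathbb T(S^{C_p})\to\mathbb T(S)^{C_p}$ is not surjective for some finite $C_p$-set $S$.

**Corollary 5.1.** *Suppose that $\mathbb T$ has a constant and $\mathcal F$ is closed under subgroups. Then $(L,R)$ is a Quillen equivalence for simplicial $\mathbb T$-algebras if and only if no symmetry prime divides the order of a finite section of $(G,\mathcal F)$.*

*Proof.* The constant makes free extensions split, so $\mathcal C$ is finitary. Every element of a free algebra involves only finitely many generators. By (6), $\mathcal C$ is therefore $C_p$-strict exactly when $p$ is not a symmetry prime. Corollary C(b) gives sufficiency.

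Conversely, suppose that the theorem holds. A weak equivalence of constant simplicial sets is a bijection, so testing on coproducts of $0$-cells shows that (6) is always bijective. Hence the theorem holds strictly. If $p$ divides the order of a finite section $H/N$, choose a subgroup $H'/N$ of order $p$ and apply Lemma 2.5(b). ∎

**Example 5.2 (racks).** A rack is a set with an operation $\triangleright$ for which each $\ell_x=x\triangleright-$ is an automorphism. The free rack on $S$ has underlying set $\mathrm{Fr}(S)\times S$, where $\mathrm{Fr}(S)$ is the free group [FR]. Reduced words show that (6) is always bijective. Thus, for simplicial racks, $(L,R)$ is a Quillen equivalence for every $(G,\mathcal F)$.

Nevertheless, Stephan's condition 2 fails whenever $G$ is finite and nontrivial and $G\in\mathcal F$. Let $X$ be the set $G$, with $x\triangleright x'=x'$ and the translation action. Then $X^G=\varnothing$. Let $B$ be the free rack on one fixed generator $y$. Condition 2 would give $(X\sqcup B)^G=B$.

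The operators $\ell_x$ for $x\in X$ commute on the coproduct $X\sqcup B$, since $\ell_x\ell_{x'}\ell_x^{-1}=\ell_{x\triangleright x'}$. So $z=(\prod_{x\in X}\ell_x)(y)$ is fixed. Map $X\sqcup B$ to the group $\mathbb Z^X*\langle y\rangle$, viewed as a rack under conjugation. All of $B$ maps to $y$, whereas $z$ maps to $wyw^{-1}\ne y$ with $w=\prod_{x\in X}x$. So $z\notin B$.

## 6. Proof of Theorem D

### 6.1. A gluing construction

Let $\mathcal A$ be $\mathbf{sSet}_*$ or $\mathbf{sSet}$. Let $\Phi$ be an accessible functor from pointed sets, respectively sets, to weakly contractible pointed simplicial sets. Assume that $\Phi$ preserves injections and binary intersections.

Extend $\Phi$ to $\mathcal A$ by $\Phi(X)_n=\Phi(X_n)_n$. Its values remain weakly contractible, because the diagonal of bisimplicial sets preserves levelwise weak equivalences. In the pointed case we abbreviate $\Phi(S_+)$ to $\Phi(S)$.

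Let $\mathcal C_\Phi$ be the category of triples $(X,Z,\Phi X\to Z)$ with $X\in\mathcal A$ and $Z\in\mathbf{sSet}_*$.

**Lemma 6.1.** *The category $\mathcal C_\Phi$ is a combinatorial model category, with componentwise weak equivalences and fibrations. It satisfies (F1), and it is finitary if $\Phi$ preserves filtered colimits.*

*Elmendorf's theorem holds for $(G,\mathcal F)$ if and only if $\Phi(S)^H$ is weakly contractible for all $H\in\mathcal F$ and all $G$-sets $S$ with isotropy in $\mathcal F$. It holds strictly if and only if $\Phi(S^H)=\Phi(S)^H$ for all such $H$ and $S$.*

*Proof.* As a comma category of accessible functors, $\mathcal C_\Phi$ is accessible. It has componentwise limits, so it is locally presentable. The forgetful functor to $\mathcal A\times\mathbf{sSet}_*$ has left adjoint $(X,Z)\mapsto(X,\Phi X\vee Z)$. Colimits are given by
$$X=\operatorname{colim}X_i,\qquad Z=\Phi X\sqcup_{\operatorname{colim}\Phi X_i}\operatorname{colim}Z_i.\tag{7}$$

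Attaching a cell in the second component is an ordinary pushout of $Z$. Attaching a cell in the first component replaces $(X,Z)$ by $(X',Z\sqcup_{\Phi X}\Phi X')$. The map $\Phi X\to\Phi X'$ is an injection between weakly contractible objects. So is $\operatorname{colim}\Phi X_i\to\Phi(\operatorname{colim}X_i)$ for a chain of injections.

It follows that relative cell complexes are componentwise injective. Those built from generating acyclic cofibrations are also componentwise weak equivalences. Kan's transfer theorem [H, 11.3.2] gives the model structure.

Let $(X,Z)\to(X',Z')$ be componentwise injective. Since $\Phi$ preserves intersections, $\Phi X'\sqcup_{\Phi X}\Phi X'\to\Phi(X'\sqcup_XX')$ is injective. By (7), $Z'\sqcup_ZZ'$ embeds in the second component of the cokernel pair. This proves (F1). If $\Phi$ preserves filtered colimits, so does the forgetful functor. The generating cofibrations then have finitely presentable domains and codomains, which gives (F2).

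Let $T$ be a cell diagram with $LT=(X,Z)$. As in (6), $T$ is free in each degree. So there are $G$-sets $S_n,S'_n$ with isotropy in $\mathcal F$ such that $X_n$ is $(S_n)_+$, respectively $S_n$, and $T(G/H)=(X^H,Z_H)$, where
$$Z_n=\Phi(S_n)_n\vee(S'_n)_+,\qquad(Z_H)_n=\Phi(S_n^H)_n\vee((S'_n)^H)_+.$$
Hence $Z_H\to Z^H$ is a pushout of the injection $\Phi(X^H)\to\Phi(X)^H$, whose source is weakly contractible. If every $\Phi(S_n)^H$ is weakly contractible, so is the target. If $\Phi(S_n^H)=\Phi(S_n)^H$ for all $n$, the injection is an isomorphism. This proves that both criteria are sufficient. Necessity follows by testing on coproducts of $0$-cells in the first component. ∎

### 6.2. Detecting a prescribed group

For a set $M$, let $EM$ be the simplicial set with $n$-simplices $M^{n+1}$. Let $J(M)$ be the mapping cone of $EM_+\to S^0$. Then $J(\varnothing)=S^0$, and $J(M)$ is weakly contractible otherwise. The functor $J$ preserves fixed points, injections and intersections.

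For a group $\Gamma\neq e$, put
$$M_\Gamma=\coprod_{\Delta\lneq\Gamma}\Gamma/\Delta,\qquad D_\Gamma=J(M_\Gamma).$$
This is the usual isotropy separation space for the family of proper subgroups. Its $\Gamma$-fixed points are $S^0$, and its fixed points under every proper subgroup are weakly contractible.

For any weakly contractible pointed $\Gamma$-simplicial set $D$, define
$$\Phi_{\Gamma,D}(S_+)=\operatorname{Inj}(\Gamma,S)_+\wedge_\Gamma D.$$
Pointed maps act by composition. A composite that is not injective, or that meets the base point, is sent to the base point. The group $\Gamma$ acts freely on $\operatorname{Inj}(\Gamma,S)$, so each value is a wedge of copies of $D$. These functors, and wedges of them, satisfy the assumptions of §6.1. They send $*$ to $*$, so the resulting categories are pointed.

Let $H$ act on $S$. The $\Gamma$-orbit of an injection $u$ is $H$-invariant exactly when $hu=u\rho_u(h)$ for a homomorphism $\rho_u:H\to\Gamma$, which is then unique. Therefore
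$$\Phi_{\Gamma,D}(S)^H=\bigvee_{[u]\text{ invariant}}D^{\rho_u(H)}.\tag{8}$$
The summands with trivial $\rho_u$ form $\Phi_{\Gamma,D}(S^H)$. If $H\le G$, every surjection $H\to\Gamma$ occurs as some $\rho_u$ for a $G$-set $S$. Indeed, if its kernel is $N$, take $u:\Gamma\cong H/N\subset G/N$.

Given $\mathcal X$, put
$$\Phi=\bigvee_{\Gamma\notin\mathcal X}\Phi_{\Gamma,D_\Gamma}\ \vee\ \bigvee_{p\text{ prime}}\Phi_{C_p,\Delta^1}.$$
Here $\Gamma$ runs over the isomorphism classes of finite groups outside $\mathcal X$. The simplex $\Delta^1$ is pointed at a vertex and has trivial action. By Lemma 6.1, $\mathcal C_\Phi$ is pointed, finitary and combinatorial.

For finite $\Gamma$, a map $\Phi_{\Gamma,D}(X)\to Z$ is a $\Gamma$-invariant operation $X^\Gamma\times D\to Z$ that takes the value $*$ when two $X$-variables agree or some argument is $*$. So $\mathcal C_\Phi$ is the category of algebras over a two-sorted simplicial theory. By §5, all $\mathcal F$-model structures exist.

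By (8) and Lemma 6.1, the theorem fails for $G$ exactly when a subgroup of $G$ surjects onto a finite group outside $\mathcal X$. Every nontrivial group has some $C_p$ as a subquotient, so the summands $\Phi_{C_p,\Delta^1}$ prevent strictness. This proves the three listed properties.

### 6.3. The hypotheses of Theorem A are needed

**(F2).** Take $\Phi=\Phi_{\mathbb Z,D_{\mathbb Z}}$. Then $\mathcal C_\Phi$ is pointed and combinatorial and satisfies (F1). Every homomorphism from a finite group to $\mathbb Z$ is trivial. By (8), the theorem holds strictly for all finite groups, but fails for $\mathbb Z$.

**(F1).** Use Stephan's example of the poset $0\to1$, with isomorphisms as weak equivalences and all maps as cofibrations and fibrations. It satisfies (F2) with $I=\{0\to1\}$. For $G=\mathbb Z$ and $\mathcal F=\{e,G\}$, all finite sections are trivial. But the unit of $\mathcal O(-,G/e)\otimes1$ at $G/G$ is $0\to1$.

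**Pointedness.** Let $V=C_2\times C_2$, with subgroups $V_1,V_2,V_3$ of order two. Let $S_0=V/V_1\sqcup V/V_2$, a faithful $V$-set. On unpointed sets define
$$\Phi(S)=\operatorname{Inj}(S_0,S)_+\wedge_VJ\bigl(M_V\sqcup\operatorname{Map}(V/V_3,S)\bigr).$$
Lemma 6.1 applies, and $\mathcal C_\Phi$ is finitary. As in (8), the summand of $\Phi(S)^H$ belonging to $u$, with $\rho=\rho_u$, is
$$J\bigl(M_V^{\rho(H)}\sqcup\operatorname{Map}_H(\rho^*(V/V_3),S)\bigr).$$
It fails to be weakly contractible exactly when $\rho$ is onto and $S$ has no point fixed by $\rho^{-1}(V_3)$. This happens for $H=V$, $S=S_0$ and $u=\mathrm{id}$. So the theorem fails for $V$.

Now let $S$ be an $A_4$-set and $H\le A_4$. If $\rho$ is onto, then $H$ is the Klein four-subgroup and $\rho$ is an isomorphism. The point $u(eV_1)$ is fixed by $\rho^{-1}(V_1)$, which is conjugate in $A_4$ to $\rho^{-1}(V_3)$. So $S$ has a point fixed by $\rho^{-1}(V_3)$, and every summand is weakly contractible. Thus the theorem holds for $A_4$ and fails for its subgroup $V$. ∎
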